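\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\vE}{{\mathcal E}}
\newcommand{\vF}{{\mathcal F}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\vM}{{\mathcal M}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Event horizons of asymptotically extremal black holes]{Smooth and nowhere smooth event horizons of asymptotically extremal black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The event horizon of a black hole settling down to a subextremal Kerr--Newman solution is known to be smooth at late times. We show that this is false in the extremal case. We construct a smooth Einstein--Maxwell--null dust solution which converges to extremal Reissner--Nordstr\"om at the rate $O(t^{-2})$, with all derivatives, and whose event horizon has a dense set of creases. Conversely, for every extremal Kerr--Newman limit we prove smoothness under conditions which make both the rate and the relevant constant in the example optimal.
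\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

This paper concerns the regularity of the event horizon of a black hole which settles down to a stationary state. An event horizon is a Lipschitz hypersurface ruled by null geodesics, its generators. It fails to be differentiable exactly at the \emph{crease points}, those from which at least two generators issue \cite{CG,BK}. Chru\'sciel and Galloway \cite{CG} showed that crease points can be dense, see also \cite{BKK}. Their example is made by removing a set from Minkowski space, and they expressed the hope that nothing similar happens in reasonable spacetimes. The usual expectation is stronger: once a black hole settles down, its horizon should be smooth. This is for instance the standing assumption in the study of horizon singularities in \cite{GR}.

The expectation has been confirmed for stationary spacetimes \cite{CDGH}, for perturbations of Schwarzschild \cite{DHRT}, and for perturbations of subextremal Kerr by Chen and Klainerman \cite{CK}. Hintz \cite{Hi} proved it for every metric converging with all derivatives, at any rate, to a subextremal Kerr--Newman metric. The proofs in \cite{CK,Hi} rest on the positivity of the surface gravity. They leave out the black holes with an extremal final state, whose horizons have been studied in spherical symmetry \cite{MRT,Bo,AKU}, where creases do not arise at late times. We treat this remaining case and find that the expectation fails, as badly as in \cite{CG}, beyond a sharp threshold.

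To see where the threshold comes from, consider outgoing radial light rays at distance $O(1/t)$ from an extremal horizon. In terms of $s=\ln t$ and a rescaled distance $u$ they approximately obey
\begin{equation}\label{eq:riccati}
 u'=u+u^2+W(s),
\end{equation}
where $t^{-2}W$ measures how far the black hole is beyond extremality. This is the Riccati form of $\varphi''+t^{-2}W\varphi=0$. If $W$ stays below the Hardy constant $1/4$, the horizon stays in $u>-1/2$, where neighbouring rays separate. This substitutes for the missing surface gravity. If $W$ may exceed $1/4$, the horizon can spend long periods near $u=-1$ and still come back. During such periods neighbouring rays converge, and a very weak gravitational lens at a late time has a large effect on the horizon at all earlier times.

\subsection{Conditions and main results}

Let $g_0$ be the Kerr--Newman metric with $M^2=a^2+Q^2>0$, in ingoing Kerr coordinates $(v,r,\theta,\tilde\phi)$. We put
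\[
 P=M^2+a^2,\qquad \Omega=a/P,\qquad \varrho^2=r^2+a^2\cos^2\theta,
\]
and use the corotating coordinates $y=r-M$, $t=v-y$ and $x=(\theta,\phi)\in S^2$, $\phi=\tilde\phi-\Omega t$. The symbols $\nabla$, $\Delta$, $\div$, $|\cdot|$ and $d\omega$ refer to the round unit sphere. Fix a small $y_0>0$, depending only on $g_0$, and let
\[
 \vM=\{t>t_0,\ |y|<2y_0\}\times S^2 .
\]
We consider smooth Lorentzian metrics $g=g_0+h$ on $\vM$ for which $dt$ is timelike, with $t$ increasing to the future. Our problem is local near the horizon, so we regard the region $y>y_0$ as visible from infinity. The \emph{exterior} and the \emph{event horizon} are then
\begin{equation}\label{eq:defH}
 \vE=I^-(\{y>y_0\}),\qquad \vH=\partial\vE .
\end{equation}

We use two alternative conditions. The first requires no energy condition and no rate of decay. It is adapted to the near-horizon scaling of \cite{BH}.

\begin{cond}\label{cond:A}
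Let $\varpi=(y^2+t^{-2})^{1/2}$, and let $A,B$ be indices on $S^2$. The quantities
\[
 \varpi^{-2}h_{tt},\quad h_{ty},\quad \varpi^2h_{yy},\quad \varpi^{-1}h_{tA},\quad \varpi h_{yA},\quad h_{AB}
\]
and all their derivatives with respect to $\varpi\partial_y$ and $\nabla$ tend to zero uniformly as $t\to\infty$.
\end{cond}

The second condition involves the \emph{excess}
\[
 \mu(t)=\frac1{4\pi}\int_{S^2}\varrho^2\,g^{-1}(dy,dy)\big|_{y=0}\,d\omega .
\]
For a Kerr--Newman metric with parameters $(M',a,Q)$ it equals $2M(M-M')$.

\begin{cond}\label{cond:B}
The metric obeys the null energy condition, that is $\Ric(L,L)\ge0$ for all null vectors $L$. For some $\delta>0$ we have $\partial^\alpha h=O(t^{-1-\delta})$ for all $\alpha$, and
\begin{equation}\label{eq:hardy}
 -\infty<\liminf_{t\to\infty}t^2\mu(t)\le\limsup_{t\to\infty}t^2\mu(t)<P^2 .
\end{equation}
\end{cond}

We begin with the positive result.

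\begin{thm}\label{thm:smooth}
Suppose Condition \ref{cond:A} or Condition \ref{cond:B} holds. Then there are $t_1$ and $\rho\in C^\infty([t_1,\infty)\times S^2)$ such that
\[
 \vE\cap\{t\ge t_1\}=\{y>\rho(t,x)\}.
\]
For $t>t_1$ the event horizon is the smooth null hypersurface $\{y=\rho\}$. Moreover $\rho=O(t^{-1})$, and $\nabla^k\rho=o(t^{-1})$ for $k\ge1$.
\end{thm}

The main result of the paper is the following counterexample. Note that $P=1$ in it.

\begin{thm}\label{thm:rough}
Let $M=Q=1$, $a=0$ and $c>1$. On $\{v>10,\ r>0\}\times S^2$ there is a smooth solution $g$ of the Einstein--Maxwell equations with uncharged null dust of non-negative density which has the following properties.
\begin{enumerate}[i)]
\item\label{it:decay} On $\vM$ we have $\partial^\alpha(g-g_0)=O(t^{-2})$ for all $\alpha$, and
\[
 0\le\liminf_{t\to\infty}t^2\mu(t)\le\limsup_{t\to\infty}t^2\mu(t)\le c .
\]
\item\label{it:ext} The set $\vE$ of points from which $r=\infty$ can be reached by a future causal curve is open and globally hyperbolic. On $\vM$ it agrees with \eqref{eq:defH} if $t_0$ is large. Every generator of $\vH=\partial\vE$ is future complete, and $r\to1$ along it.
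\item\label{it:dense} The crease points are dense in $\vH$. Hence no non-empty open subset of $\vH$ is a differentiable hypersurface.
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item If $\partial^\alpha h=o(t^{-2})$ for all $\alpha$, then Condition \ref{cond:A} holds. So the rate in Theorem \ref{thm:rough} is optimal. The example obeys the dominant energy condition and all of Condition \ref{cond:B} except the last inequality in \eqref{eq:hardy}. So for $a=0$ the constant $P^2$ is optimal too.
\item Condition \ref{cond:A} lets each $y$-derivative of $h$ cost a factor $t$ at the horizon. It therefore allows the growth of transversal derivatives discovered by Aretakis \cite{Ar}, in the self-similar form described in \cite{GZ}. See Section \ref{sec:examples}.
\item The example contains matter, and it describes only the late stage of a black hole, not its formation from regular data. We do not know whether there is a vacuum example.
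\end{enumerate}
\end{remarks}

In Section \ref{sec:eikonal} we bring the eikonal equation to a normal form extending \eqref{eq:riccati}. In Section \ref{sec:smooth} we prove Theorem \ref{thm:smooth}, confining the solution by differential inequalities which survive scale invariant perturbations. An argument of that kind is used for the Riemannian eikonal equation in \cite{CS}. Section \ref{sec:rough}, which is independent of these two sections, contains the proof of Theorem \ref{thm:rough}. Section \ref{sec:examples} gives examples for Theorem \ref{thm:smooth}.

\section{The eikonal equation near the horizon}\label{sec:eikonal}

Let $Z=\partial_\phi$ and $T=\partial_t-\Omega Z$. The vector fields $\partial_v$ and $\partial_r$ of the Kerr coordinates are $T$ and $\partial_y-T$, so
\[
 \varrho^2g_0^{-1}=y^2(\partial_y-T)^2+2(\partial_y-T)\big((r^2+a^2)T+aZ\big)+\partial_\theta^2+\Big(a\sin\theta\,T+\frac{Z}{\sin\theta}\Big)^2 .
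\]
Consider covectors $n=dy-\tau\,dt-p$ with $p\in T_x^*S^2$. For small $(y,p)$ the equation $g_0^{-1}(n,n)=0$ has a small simple root $\tau=H_0(x,y,p)$, and
\begin{equation}\label{eq:H0}
 2PH_0=y^2+4M\Omega\,y\,p(Z)+q(p)+O(|y|^3+|p|^3).
\end{equation}
Here $q(p)=p_\theta^2+(1-a\Omega\sin^2\theta)^2p_\phi^2/\sin^2\theta$ is a smooth positive definite quadratic form on $T^*S^2$. We take $y_0$ so small that $H_0(x,y,0)\ge y^2/(4P)$ on $\vM$.

Let $H(t,x,y,p)$ be the corresponding root for $g$; its domain is specified below. The vector dual to $n$ is a positive multiple of the future null vector
\begin{equation}\label{eq:L}
 L=\partial_t-H_p\cdot\partial_x+(H-p\cdot H_p)\partial_y .
\end{equation}
A graph $y=\rho(t,x)$ is a null hypersurface if it solves the eikonal equation $\rho_t=H(t,x,\rho,\nabla\rho)$.

Under Condition \ref{cond:B} the function $H$ is defined for large $t$ and small $(y,p)$, and $H-H_0=O(t^{-1-\delta})$ with all derivatives. Put $\Phi(t,x)=H(t,x,0,0)$, and let $\bar\Phi(t)$ be its mean over $S^2$. Since $g_0^{-1}(dt,dy)=P/\varrho^2$ at $y=0$,
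\begin{equation}\label{eq:mean}
 \bar\Phi=\mu/(2P)+O(t^{-2-2\delta}).
\end{equation}
A priori $\Phi-\bar\Phi$ may be much larger than the critical size $t^{-2}$. The energy condition allows us to remove it by a small change of coordinates.

\begin{lemma}\label{lem:gauge}
Under Condition \ref{cond:B} there is a smooth function $\zeta(t,x)$ with $\zeta_t=\Phi-\bar\Phi$ and $\nabla^k\zeta=O(t^{-1-\delta/2})$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For a small function $\rho$ on $S^2$ let $\Theta(t,\rho)$ be the expansion along $L$ of the surface $y=\rho(x)$ in the slice of time $t$. This is a second order differential operator in $\rho$. Its coefficients differ from those of the operator $\Theta_0$ for $g_0$ by $O(t^{-1-\delta})$, with all derivatives.

The expansion is the logarithmic derivative of the area element along $L$. For $g_0$ we have $\rho_t=0$ to first order in $\rho$, and the area element at $y=0$ is $P\,d\omega$. So by \eqref{eq:H0} and \eqref{eq:L} we have $\Theta_0(0)=0$, and the linearization of $\Theta_0$ at $0$ is
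\[
 \Lambda\rho=-P^{-1}\big(\div(q^\sharp\nabla\rho)+2M\Omega Z\rho\big),
\]
where $q^\sharp$ is the symmetric tensor of $q$. This operator is elliptic and $\int\Lambda\rho\,d\omega=0$. By the maximum principle its kernel consists of the constants. Hence for $f$ of mean zero the equation $\Lambda^*\varphi=f$ has a solution with $\|\varphi\|_\infty\le C\|\varphi\|_{H^2}\le C'\|f\|_{L^2}$. By duality
\begin{equation}\label{eq:dual}
 \|\rho-\bar\rho\|_{L^2}\le C'\|\Lambda\rho\|_{L^1}.
\end{equation}

Take the null hypersurface through the sphere $\{y=0\}$ at time $t$, and evaluate its Raychaudhuri equation on that sphere. There $\rho=0$ and $\rho_t=\Phi$. The second fundamental form, the non-affinity of $L$ and $H_p$ all vanish there for $g_0$, so they are $O(t^{-1-\delta})$. We obtain
\[
 \partial_t\Theta(t,0)+\Lambda\Phi+\Ric(L,L)=O(t^{-2-2\delta}).
\]
Since $\Theta(t,0)=O(t^{-1-\delta})$, integration at fixed $x$ gives, for $t\le t'\le2t$,
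\[
 \Lambda\int_t^{t'}\Phi=-\int_t^{t'}\Ric(L,L)+O(t^{-1-\delta}).
\]
The left side has mean zero and $\Ric(L,L)\ge0$. Therefore both sides are $O(t^{-1-\delta})$ in $L^1(S^2)$. By \eqref{eq:dual} the function $\int_t^{t'}(\Phi-\bar\Phi)$ is $O(t^{-1-\delta})$ in $L^2$. It is also $O(t^{-\delta})$ in every Sobolev space, so by interpolation it is $O(t^{-1-\delta/2})$ in every $C^k$. Summing over dyadic intervals we see that $\zeta=-\int_t^\infty(\Phi-\bar\Phi)$ has the stated properties.
\end{proof}

Under Condition \ref{cond:B} we take this $\zeta$ and put $W=t^2\bar\Phi/(2P)$. Under Condition \ref{cond:A} we put $\zeta=0$ and $W=0$. In both cases we introduce
\begin{equation}\label{eq:su}
 s=\ln t,\qquad u=t(y-\zeta)/(2P).
\end{equation}
By \eqref{eq:hardy} and \eqref{eq:mean} the function $W=W(s)$ is bounded for large $s$, and
\begin{equation}\label{eq:W}
 \limsup_{s\to\infty}W(s)<1/4 .
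\end{equation}

\begin{prop}\label{prop:normal}
Suppose Condition \ref{cond:A} or Condition \ref{cond:B} holds.
\begin{enumerate}[i)]
\item\label{it:nf} Let $R>0$. For large $s$ and $|u|,|\xi|\le R$ the covector $du-\widetilde H\,ds-\xi$ is dual to a future null vector, where
\begin{equation}\label{eq:nf}
 \widetilde H=W(s)+u+u^2+4M\Omega\,u\,\xi(Z)+q(\xi)+E(s,x,u,\xi).
\end{equation}
The function $E$ is smooth, and as $s\to\infty$ it tends to zero uniformly together with all its derivatives in $(x,u,\xi)$.
\item\label{it:esc} There is $R_0$ such that all points with $u\ge R_0$ and $s$ large belong to $\vE$.
\end{enumerate}
\end{prop}

\begin{proof}
We first describe $H$ under Condition \ref{cond:A}. Let $G$ be the matrix of $g^{-1}$ in the coframe $\varpi\,dt$, $\varpi^{-1}dy$, $dx^A$, with indices $0,1,A$. For $g_0$ this matrix and its inverse are bounded together with all $\varpi\partial_y$- and $\nabla$-derivatives, because $g_0^{yy}=O(y^2)$ and $g_0^{yA}=O(y)$. Hence $G-G_0\to0$ with these derivatives. In the variables $\hat\tau=\tau/\varpi^2$ and $\hat p=p/\varpi$ the null condition reads
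\[
 G^{00}\hat\tau^2-2(G^{01}-G^{0A}\hat p_A)\hat\tau+G^{11}-2G^{1A}\hat p_A+G^{AB}\hat p_A\hat p_B=0 .
\]
Here $G^{00}$ and $G^{0A}$ are $O(\varpi)+o(1)$, while $G^{01}=P/\varrho^2+O(\varpi)+o(1)$. By the implicit function theorem $H$ is defined for large $t$ on the set $\{p=0\}$ and on each set $\{|ty|+|tp|\le R'\}$. On these sets $\varpi^{-2}(H-H_0)\to0$. On the latter this holds with all derivatives in $(x,ty,tp)$.

\medskip\noindent\textbf{Re \ref{it:nf}).} By \eqref{eq:su} the covector is a positive multiple of $dy-H\,dt-p$ if
\[
 p=\nabla\zeta+2P\xi/t,\qquad \widetilde H=u+\frac{t^2}{2P}\big(H(t,x,y,p)-\zeta_t\big).
\]
Under Condition \ref{cond:A} the claim follows from \eqref{eq:H0} and the preceding paragraph. Under Condition \ref{cond:B} Taylor's formula gives
\begin{equation}\label{eq:taylor}
 H-\zeta_t=H_0+\bar\Phi+H_1y+H_2\cdot p,
\end{equation}
with $H_1,H_2=O(t^{-1-\delta})$ together with all derivatives. The claim follows from \eqref{eq:H0}, since $t\nabla^k\zeta\to0$ for all $k\geq 0$.

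\medskip\noindent\textbf{Re \ref{it:esc}).} If $R_0$ and then $s$ are large, then
\[
 H(t,x,y,\nabla\zeta)-\zeta_t\ge y^2/(8P)\quad\text{for }u\ge R_0 .
\]
Under Condition \ref{cond:A} this follows from $H-H_0=o(\varpi^2)$. Under Condition \ref{cond:B} it follows from \eqref{eq:taylor} and $\bar\Phi=O(t^{-2})$. The left side is the derivative of $y-\zeta$ along the null vector field \eqref{eq:L} with $p=\nabla\zeta$. An integral curve starting in $u\ge R_0$ thus stays there and reaches $y>y_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

By \eqref{eq:W} we can fix $\beta\in(0,1/2)$ with $\limsup W<1/4-\beta^2$. Put $u_-=\beta-1/2$ and choose a large $u_+>R_0$. For large $s$ we then have
\begin{equation}\label{eq:barriers}
 \widetilde H(s,x,u_-,0)<0<\widetilde H(s,x,u_+,0).
\end{equation}
For large $s_*$ we solve backwards in time
\begin{equation}\label{eq:HJ}
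 U_s=\widetilde H(s,x,U,\nabla U),\qquad U(s_*,\cdot)=0 .
\end{equation}
Write $m_k(s)=\max_{S^2}|\nabla^kU(s,\cdot)|$ and $n_k=\max(m_1,\dots,m_k)$. By the method of characteristics a smooth solution exists, and it can be continued as long as $u_-\le U\le u_+$ and $n_2\le1$. We show that these bounds hold down to a time $s_0$ independent of $s_*$.

\medskip\noindent\textbf{Step I. Differential inequalities.} If the minimum of $U$ over $[s,s_*]\times S^2$ were $u_-$, then $\nabla U=0$ and $U_s\ge0$ at a minimum point. This contradicts \eqref{eq:barriers}. The same argument applies to $u_+$, so $u_-<U<u_+$. In particular $1+2U\ge2\beta$.

Let $\epsilon_k(s)$ be the supremum over $s'\ge s$ of the $C^k$ norm of $E(s',\cdot)$ on $\{u_-\le u\le u_+,\ |\xi|\le1\}$. Then $\epsilon_k(s)\to0$. We apply $\nabla^k$ to \eqref{eq:HJ}. After commuting derivatives, the terms of order $k+1$ in $U$ are
\[
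 4M\Omega\,U\vL_Z\nabla^kU+\nabla_X\nabla^kU,\qquad X=\partial_\xi(q+E),
\]
where $\vL_Z$ is the Lie derivative. Since $Z$ is a Killing field, their inner product with $\nabla^kU$ vanishes at a maximum point of $|\nabla^kU|$ on $S^2$. The expression $U+U^2$ supplies the term $(1+2U)\nabla^kU$. Every other term contains either a derivative of $E$ or at least two factors $\nabla^iU$ with $1\le i\le k$. If $k\ge3$, such a term contains $\nabla^kU$ at most once, and then its other factors have $i\le2$. Thus at a non-zero maximum of $|\nabla^kU|$ on $S^2$
\begin{subequations}
\begin{align}
 \partial_s|\nabla^kU|&\ge2\beta m_k-C(n_2^2+\epsilon_2)\qquad\text{if }k\le2,\label{eq:low}\\
 \partial_s|\nabla^kU|&\ge\big(2\beta-C_k(n_2+\epsilon_k)\big)m_k-C_k(1+n_{k-1})^k(n_{k-1}^2+\epsilon_k)\label{eq:high}
\end{align}
\end{subequations}
if $k\ge3$. The constants are independent of $s_*$, and we take $C\ge1$.

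\medskip\noindent\textbf{Step II. Uniform bounds.} Suppose $n_2\le\beta/C$ on $[s,s_*]$. If the maximum $n$ of $n_2$ on this interval is positive, it is attained before $s_*$. At the corresponding point the left side of \eqref{eq:low} is non-positive. Hence $2\beta n\le Cn^2+C\epsilon_2(s)$, and so $n\le C\epsilon_2(s)/\beta$. Choose $s_0$ with $C\epsilon_2(s_0)/\beta\le\beta/(2C)$. By continuity $U$ exists on $[s_0,s_*]$, and $n_2\le C\epsilon_2/\beta$ there.

For $k\ge3$ choose $s_k$ such that $C_k(n_2+\epsilon_k)\le\beta$ for $s\ge s_k$. The same argument with \eqref{eq:high} gives
\[
 m_k(s)\le\beta^{-1}C_k\sup_{[s,s_*]}(1+n_{k-1})^k(n_{k-1}^2+\epsilon_k)\quad\text{for }s\ge s_k .
\]
On $[s_0,s_k]$ we use \eqref{eq:high} and Gronwall's inequality. By induction each $m_k$ is majorized by a bounded function which is independent of $s_*$ and tends to zero at infinity. Letting $s_*\to\infty$ along a subsequence, we obtain a smooth solution $U$ of the differential equation in \eqref{eq:HJ} on $[s_0,\infty)\times S^2$. It obeys $u_-\le U\le u_+$, and $\nabla^kU\to0$ for $k\ge1$.

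\medskip\noindent\textbf{Step III. The graph is the horizon.} By Proposition \ref{prop:normal} \ref{it:nf}) the covector $d(u-U)$ is dual to a future null vector on $\{u=U\}$. So this hypersurface is null, and future timelike curves cross it only in the direction of decreasing $u-U$. For large $s_0$ it lies in $y<y_0$. Hence $\{u\le U\}$ does not meet $\vE$.

In the region $U<u\le u_+$ consider the future null vector field dual to $du-\widetilde H\,ds-\xi$ with $\xi=\nabla U$, scaled so that $s$ is its parameter. As in \eqref{eq:L}, along its integral curves
\[
 \frac{d}{ds}(u-U)=\widetilde H(s,x,u,\nabla U)-\widetilde H(s,x,U,\nabla U)\ge\beta(u-U)
\]
for large $s$. Here we used that $\partial_u\widetilde H\ge2\beta-o(1)$ for $u_-\le u\le u_+$ and $\xi=\nabla U$. These curves therefore reach $u=u_+$. By Proposition \ref{prop:normal} \ref{it:esc}), $\{u>U\}\subseteq\vE$ for large $s$. The theorem follows with $\rho=\zeta+2PU/t$. \qed

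\section{Proof of Theorem \ref{thm:rough}}\label{sec:rough}

We may assume $1<c\le3/2$, and we put $v_0=10$. The solution will be spherically symmetric except in a sequence of time intervals, which we call lenses. In the $k$th lens a small part of the dust is concentrated near a fine grid on $S^2$.

\subsection{A class of exact solutions}

We use ingoing charged Robinson--Trautman metrics, cf. \cite[Chapter 28]{SK}. Given smooth functions $D(v)$ and $b(v,x)$ with $1+\Delta b>0$, define $\psi$ and $m$ by
\begin{equation}\label{eq:psim}
 e^{2\psi}=1+\Delta b,\qquad m=1-D/2-2b_v .
\end{equation}
Let $\gamma$ be $e^{2\psi}$ times the round metric, and let $K=e^{-2\psi}(1-\Delta\psi)$ be its Gauss curvature. Put
\begin{equation}\label{eq:RT}
 g=-F\,dv^2+2\,dv\,dr+r^2\gamma,\qquad F=K-2r\psi_v-\frac{2m}r+\frac1{r^2},
\end{equation}
and let $-\partial_r$ be future directed. For $D=b=0$ this is $g_0$.

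\begin{lemma}\label{lem:RT}
The two-form $\vF=dv\wedge d(m/2-1/r)$ solves the source-free Maxwell equations, and
\begin{gather}
 \Ric_{\mu\nu}=2\big(\vF_{\mu\alpha}\vF_\nu{}^\alpha-\tfrac14g_{\mu\nu}\vF_{\alpha\beta}\vF^{\alpha\beta}\big)+2Nr^{-2}\,\partial_\mu v\,\partial_\nu v,\label{eq:einstein}\\
 N=m_v+3m\psi_v+\tfrac14\Delta_\gamma K-\tfrac14|\nabla m|_\gamma^2 .\label{eq:N}
\end{gather}
Thus $g$ solves the Einstein--Maxwell equations with null dust of density $N/(4\pi r^2)$.
\end{lemma}

\begin{proof}
A direct computation, using $K_v=-2K\psi_v-\Delta_\gamma\psi_v$, gives $\Ric_{rr}=\Ric_{rA}=0$ and
\begin{gather*}
 \Ric_{vr}=-r^{-4},\qquad \Ric_{vA}=-r^{-2}\partial_Am,\qquad \Ric_{AB}=r^{-4}g_{AB},\\
 \Ric_{vv}=r^{-4}F+r^{-2}\big(2m_v+6m\psi_v+\tfrac12\Delta_\gamma K\big)-r^{-3}(\Delta_\gamma m+4\psi_v).
\end{gather*}
The Maxwell term in \eqref{eq:einstein} has the same components, except that its $vv$ component is $r^{-4}F+\frac12r^{-2}|\nabla m|_\gamma^2$. The form $\vF$ is closed. Up to antisymmetry its non-zero contravariant components are $\vF^{rv}=r^{-2}$ and $\vF^{rA}=\frac12r^{-2}\gamma^{AB}\partial_Bm$. So it is divergence free if and only if $\Delta_\gamma m+4\psi_v=0$. This identity follows from \eqref{eq:psim}.
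\end{proof}

\subsection{Spherically symmetric case}

For $b=0$ we get the charged Vaidya metric, whose asymptotically extremal horizons are discussed in \cite{Bo}. Here $N=-D'/2$ and $F=2f$, where
\[
 f(v,r)=\frac{(r-1)^2}{2r^2}+\frac{D(v)}{2r}.
\]
We shall always have $0\le D<cv^{-2}$. Then
\begin{equation}\label{eq:convex}
 1/4\le f_{rr}\le4\quad\text{for }r\in J:=[0.8,\,1.2].
\end{equation}
Let $r_*$ be the outgoing light ray given by $r_*'=f(v,r_*)$ and $r_*(v_0)=0.9$, and put
\[
 w(v)=\exp\int_{v_0}^vf_r(v',r_*(v'))\,dv',\qquad \lambda(v)=\int_{v_0}^vw(v')\,dv' .
\]
The function $w$ measures the separation of neighbouring rays, and $\lambda$ is an affine parameter. The positive quantity $\ell=r_*'/w$ satisfies $\ell'=D'/(2r_*w)$, and $r_*'\ge D/(2r_*)$. Hence
\begin{equation}\label{eq:ell}
 D'/D\le\ell'/\ell\le0\quad\text{where }D>0\text{ and }D'\le0 .
\end{equation}

We call $D\in C^\infty([v_0,\infty))$ a \emph{profile ending at} $\tau\ge v_0+2$ if $D'\le0$ and $v^2D<c$ everywhere, $D'<0$ on $(\tau-1,\tau)$, $D=0$ on $[\tau,\infty)$, and $r_*(\tau)<1$. For a profile, $\ell$ is constant on $[\tau,\infty)$ and $r_*$ increases to $1$. Therefore
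\begin{equation}\label{eq:tail}
 \lambda(\infty)-\lambda(\tau)=\frac{1-r_*(\tau)}{\ell(\tau)}=\frac{2r_*(\tau)^2w(\tau)}{1-r_*(\tau)} .
\end{equation}

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,-1]$, $\chi'<0$ on $(-1,0)$ and $\chi=0$ on $[0,\infty)$. Given a profile $D^-$ ending at $\tau$, and numbers $V\ge4\tau$ and $\tau'\ge V+2$, we define
\begin{equation}\label{eq:step}
 D(v)=D^-(v)+\big(1-\chi(3v-3\tau+1)\big)\,\chi(v-\tau')\,\frac{c}{V^2+v^2}.
\end{equation}
Then $D=D^-$ for $v\le\tau-2/3$, and $D$ does not depend on $\tau'$ for $v\le V+1$. Quantities belonging to $D^-$ carry the superscript $-$.

\begin{lemma}\label{lem:step}
There is $A\ge1$, depending only on $D^-$, such that the following holds for all sufficiently large $V$.
\begin{enumerate}[i)]
\item\label{it:s1} $w\le A$ on $[v_0,V]$, and $\lambda^-(\infty)-1\le\lambda(V)\le A$.
\item\label{it:s2} $A^{-1}V^{-2}\le w\le AV^{-2}$ on $[V/2,V]$.
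\item\label{it:s3} The number $\tau'$ can be chosen so that $D$ is a profile ending at $\tau'$ and $\lambda(\infty)$ exceeds any given bound.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $D^-$ is strictly negative on $[\tau-2/3,\tau-1/3]$. So for large $V$ we have $D'\le0$ and $v^2D<c$. As $V\to\infty$, the functions $D,r_*,w,\ell$ converge locally uniformly to those of $D^-$. This gives the lower bound in \ref{it:s1}).

\medskip\noindent\textbf{Re \ref{it:s1}) and \ref{it:s2}).} Put $y_*=r_*-1\ge-0.1$. For $v\ge\tau$, as long as $y_*<0$,
\begin{equation}\label{eq:twosided}
 (y_*^2+D)/2\le y_*'\le y_*^2+V^{-2}.
\end{equation}
Thus $\arctan(Vy_*)$ grows at a rate of at most $1/V$, and its value at $\tau$ tends to $-\pi/2$ as $V\to\infty$. So $y_*<0$ on $[v_0,V+2]$ for large $V$. The lower bound in \eqref{eq:twosided} gives $|y_*|\le2/(v-\tau)$. It follows that
\[
 \tfrac14V^{-2}\le y_*'\le65V^{-2}\quad\text{on }[V/2,V].
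\]
On $[\tau,V]$ the function $D$ drops by at most a factor $2$. By \eqref{eq:ell} we have $\ell(\tau)/2\le\ell\le\ell(\tau)$ there, and $\ell(\tau)\to\ell^-(\tau)>0$. The remaining bounds follow from $w=y_*'/\ell$.

\medskip\noindent\textbf{Re \ref{it:s3}).} If the factor $\chi(v-\tau')$ is omitted from \eqref{eq:step}, then $r_*$ crosses the value $1$. Otherwise \eqref{eq:twosided} would give, for the negative function $u=vy_*/2$,
\begin{equation}\label{eq:kneser}
 vu'\ge u+u^2+v^2D/4\ge(v^2D-1)/4\to(c-1)/4>0,
\end{equation}
which is impossible. So the continuous function $\tau'\mapsto r_*(\tau')$ is smaller than $1$ at $V+2$ and larger than $1$ for large $\tau'$. Let $\tau_*$ be the first point at which it equals $1$. For $V+2\le\tau'<\tau_*$ the function $D$ is a profile ending at $\tau'$. By \eqref{eq:tail}, $\lambda(\infty)\to\infty$ as $\tau'\uparrow\tau_*$.
\end{proof}

It is essential that $A$ does not depend on $V$. This lets us design a lens first and then postpone it until it is as weak as we like.

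\subsection{Perturbed case}\label{subsec:construction}

Fix $\eta\in C_c^\infty((1/2,1))$ with $0\le\eta\le1$ and $\int\eta\ge1/4$. We start with $V_0=v_0$, $\tau_0=v_0+2$, $\sigma_0=1$, $b=0$, and a small positive multiple of $\chi(v-\tau_0)$ as the profile.

At the beginning of stage $k\ge1$ we have a profile $D^-$ ending at $\tau_{k-1}\ge V_{k-1}+2$, and a function $b$ vanishing for $v\ge V_{k-1}$. The metric will not be changed again on $v\le V_{k-1}+1$. Let $A_k$ be the constant of Lemma \ref{lem:step} for $D^-$. Stage $k$ consists of three steps.

\medskip\noindent\textbf{Step I. Tolerances.} A null geodesic with $dv=0$ at one point is an integral curve of $\partial_r$. All other null geodesics can be parametrized by $v$, and we view them as curves $v\mapsto(r(v),x(v))$.

There is $\delta_k\in(0,1]$ with the following property.
\begin{itemize}
\item[($*$)] Let two null geodesics be defined, with $r\in J$, on an interval $[v_1,V_{k-1}+1]$, where $v_0\le v_1\le V_{k-1}$. If their distance in $J\times S^2$ is at most $\delta_k$ on $[V_{k-1},V_{k-1}+1]$, then it is at most $1/k$ at $v_1$.
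\end{itemize}
Indeed, these geodesics lie in a compact set on which $d(v-r)$ is timelike, so they form a compact family. If no $\delta_k$ existed, a limit would give two null geodesics which coincide on an interval but differ at $v_1$.

We then choose $\sigma_k>0$ with
\begin{equation}\label{eq:sigma}
 \sigma_k\le\sigma_{k-1}/4,\qquad A_k\sigma_k\le10^{-3}\,2^{-k}\delta_k^2 .
\end{equation}

\medskip\noindent\textbf{Step II. The shape of the lens.} Let $\Gamma_k\subset S^2$ be a finite union of great circles such that each component of $S^2\setminus\Gamma_k$ has diameter at most $\delta_k/2$. Take a smooth $\nu$ with $0\le\nu\le A_k+1$ and $\nu=A_k+1$ near $\Gamma_k$. Since $\Gamma_k$ has measure zero, $\|\nu\|_{L^2}$ can be made arbitrarily small. Let $\Pi$ be the projection onto the spherical harmonics of degree at most one. Solve
\[
 \Delta S=\nu-\Pi\nu,\qquad \Pi S=0,\qquad -\tfrac12(\Delta+2)\Delta B=S .
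\]
We have $\|S\|_\infty+\|\Pi\nu\|_\infty\le C\|\nu\|_{L^2}$. So we can arrange that
\begin{equation}\label{eq:S}
 |S|\le\frac{\sigma_k}{2A_k},\qquad \Delta S\ge-\frac14,\qquad \Delta S\ge A_k\text{ near }\Gamma_k .
\end{equation}

\medskip\noindent\textbf{Step III. The time of the lens.} For large $V$ define $D$ by \eqref{eq:step}, and put
\[
 b(v,x)=V^{-3}\eta(v/V)B(x)\quad\text{for }V/2\le v\le V .
\]
As $V\to\infty$, with $B$ fixed, $b$ is $O(V^{-3})$ and $b_v$ is $O(V^{-4})$, with all derivatives. Also $K=1+V^{-3}\eta(v/V)S+O(V^{-6})$, with all derivatives. On $[V/2,V]$ we get from \eqref{eq:RT} and \eqref{eq:N}
\begin{align*}
 F-2f&=V^{-3}\eta(v/V)S+O(V^{-4})\quad\text{for }r\in J,\\
 N&=\frac{cv}{(V^2+v^2)^2}+\tfrac14V^{-3}\eta(v/V)\Delta S+O(V^{-4}).
\end{align*}
The first term of $N$ is at least $V^{-3}/8$. Let $e(v)=\max_{J\times S^2}|F/2-f|$. By \eqref{eq:S} and Lemma \ref{lem:step} \ref{it:s2}) we can fix $V=V_k$ so large that Lemma \ref{lem:step} applies and the following holds on the lens $[V_k/2,V_k]$.
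\begin{enumerate}[(a)]
\item\label{a} The functions $\psi$, $K-1$, $b_v$ and their derivatives up to order $k$ are bounded by $V_k^{-5/2}$.
\item\label{b} $\int_{V_k/2}^{V_k}e/w\,dv\le\sigma_k/4$.
\item\label{c} $N\ge0$, and $N\ge\frac14A_kV_k^{-3}\eta(v/V_k)$ at all points $x$ within distance $V_k^{-1/2}$ of $\Gamma_k$.
\end{enumerate}
Finally we choose $\tau_k=\tau'$ by Lemma \ref{lem:step} \ref{it:s3}) so that $\lambda(\infty)\ge k$. This ends stage $k$.

\medskip
On each bounded interval the functions $D$ and $b$ are changed only finitely often. Let $g$ be the metric \eqref{eq:RT} of their limits. From now on $r_*$, $w$ and $\lambda$ refer to the limit. The bounds of Lemma \ref{lem:step} \ref{it:s1}) and \ref{it:s2}) hold at every stage. In particular
\begin{equation}\label{eq:complete}
 \lambda(\infty)=\infty,
\end{equation}
and $r_*$ increases to $1$. Outside the lenses $N=-D'/2\ge0$, so $N\ge0$ everywhere.

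\begin{proof}[Proof of Theorem \ref{thm:rough} \ref{it:decay})]
At each point at most two of the terms added in \eqref{eq:step} are non-zero. Each derivative of such a term is $O(v^{-2})$, uniformly in $V$, $\tau$ and $\tau'$. Together with (\ref{a}) this gives $\partial^\alpha(g-g_0)=O(t^{-2})$ on $\vM$. Finally $\mu(t)$ is the mean of $F(t,1,\cdot)$, which is $D(t)+O(t^{-5/2})$.
\end{proof}

\subsection{The horizon and its generators}

Let $I_k=[V_{k-1},V_k]$, and define
\[
 z=\frac{r-r_*(v)}{w(v)},\qquad j=2\sigma_k^2w+e/w\ \text{ on }I_k,\qquad \sigma(v)=\int_v^\infty j(v')\,dv' .
\]
By \eqref{eq:sigma} and (\ref{b}) we have $\int_{I_k}j\le\sigma_k/2$. Hence
\begin{equation}\label{eq:width}
 0<\sigma\le2\sigma_k/3\quad\text{and}\quad w\sigma\le A_k\sigma_k\quad\text{on }I_k .
\end{equation}
Along a future causal curve parametrized by $v$ we have $\dot r\le F/2-\frac12r^2e^{2\psi}|\dot x|^2$, with equality for null curves. By \eqref{eq:convex} and (\ref{a}) this implies
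\begin{equation}\label{eq:zdot}
 \dot z\le2wz^2+\frac ew-\frac{|\dot x|^2}{4w}\quad\text{for }r\in J .
\end{equation}

\begin{lemma}\label{lem:location}
The set $\vE$ of Theorem \ref{thm:rough} satisfies $\{z>\sigma\}\subseteq\vE\subseteq\{z\ge-\sigma\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:width} and \eqref{eq:zdot}, the function $z+\sigma$ is non-increasing along future causal curves near its zero set. This also holds in the remaining causal direction $-\partial_r$. So no such curve leaves $\{z<-\sigma\}$, and $r<1$ on that set.

Now start at a point with $z>\sigma$. If $r>1.2$, we first move along $-\partial_r$ to $r=1.2$. Then we follow the null curve $\dot x=0$, $\dot r=F/2$. While $r\in J$, \eqref{eq:convex} gives
\[
 \frac{d}{dv}(z-\sigma)\ge\frac{wz^2}8-\frac ew+j\ge\frac w8(z-\sigma)^2 .
\]
By \eqref{eq:complete} the curve reaches $r=1.2$. For $1.2\le r\le v$ we have $1/60\le F\le2$, by (\ref{a}) and $V_k\ge40$. So the curve stays in this region, and $r\to\infty$.
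\end{proof}

It follows that $\vE=I^-(\{r\ge1.1\})$ and that $\vH=\partial\vE\subseteq\{|z|\le\sigma\}$. In particular $\vH$ does not meet $\{r\ge1.1\}$. By standard causality theory \cite[Section 8.1]{Wa}, $\vH$ is a closed achronal topological hypersurface, and from each of its points issues a generator, that is, a future inextendible null geodesic contained in $\vH$.

A generator stays in $r\in J$, so it is not an integral curve of $-\partial_r$. It cannot remain in a compact set, because $d(v-r)$ is timelike for $r\in J$. Thus every generator is parametrized by $v$ on an interval $[v_1,\infty)$.

\begin{lemma}\label{lem:generators}
\begin{enumerate}[i)]
\item\label{it:g1} Along a generator the curve $x(v)$ has length at most $\delta_k/10$ on $I_k$, and at most $V_k^{-1/2}$ on $[V_k/2,V_k]$.
\item\label{it:g2} There is a constant $C$ such that every generator has an affine parameter $\hat\lambda$ with $C^{-1}w\le d\hat\lambda/dv\le Cw$.
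\item\label{it:g3} For each $v_2$ there is $k_0$ such that every generator starting in $v\le v_2$ has $x(V_k/2)\notin\Gamma_k$ for all $k\ge k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Re \ref{it:g1}).} On $I_k$ we have $|z|\le\sigma_k$. Integrating \eqref{eq:zdot} over the part of $I_k$ on which the generator is defined gives
\begin{equation}\label{eq:action}
 \int_{I_k}|\dot x|^2/w\,dv\le4(2\sigma_k+\sigma_k/2)=10\sigma_k .
\end{equation}
The integral of $w$ is at most $A_k$ over $I_k$, and at most $A_k/V_k$ over $[V_k/2,V_k]$. The claim follows from the Cauchy--Schwarz inequality and \eqref{eq:sigma}.

\medskip\noindent\textbf{Re \ref{it:g2}).} The $v$ component of the geodesic equation says that $\hat w=d\hat\lambda/dv$ obeys
\[
 \frac d{dv}\ln\hat w=\tfrac12F_r-re^{2\psi}|\dot x|^2 .
\]
By \eqref{eq:convex} and (\ref{a}) we get on $I_k$
\[
 \Big|\frac d{dv}\ln\frac{\hat w}w\Big|\le4\sigma_kw+5V_k^{-5/2}+2|\dot x|^2 .
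\]
By \eqref{eq:action} and $w\le A_k$, the integral of the right side over $I_k$ is at most $24A_k\sigma_k+5V_k^{-3/2}$. This is summable in $k$. It remains to normalize $\hat w=w$ at the starting point.

\medskip\noindent\textbf{Re \ref{it:g3}).} Let $\hat\lambda=0$ at the starting point, and let $\mathcal R(\hat\lambda)$ be the Ricci tensor evaluated on the affine tangent. By \eqref{eq:einstein},
\begin{equation}\label{eq:ric}
 \mathcal R\ge2N/(r\hat w)^2\ge0 .
\end{equation}
The generator is future complete, by \ref{it:g2}) and \eqref{eq:complete}. It is achronal, so it has no pair of conjugate points, and its index form is non-negative \cite[Chapter 10]{BEE}. Summing over two parallel transversal directions gives
\[
 \int_0^\infty\mathcal R\,\varphi^2\,d\hat\lambda\le2\int_0^\infty(\varphi')^2\,d\hat\lambda
\]
for compactly supported piecewise smooth $\varphi$ with $\varphi(0)=0$. Let $\varphi$ rise linearly to $1$ on $[0,l]$ and then fall linearly, more and more slowly. In the limit $\int_l^\infty\mathcal R\,d\hat\lambda\le2/l$. With $l=\hat\lambda(V_k/2)$ and \eqref{eq:ric} we obtain, for $V_k/2>v_2$,
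\begin{equation}\label{eq:nofocus}
 \int_{V_k/2}^{V_k}\frac{N(v,x(v))}{w(v)}\,dv\le\frac{2C^2}{\lambda(V_k/2)-\lambda(v_2)} .
\end{equation}
The right side tends to zero as $k\to\infty$.

Suppose that $x(V_k/2)\in\Gamma_k$. By \ref{it:g1}) the point $x(v)$ stays within distance $V_k^{-1/2}$ of $\Gamma_k$ throughout the lens. By (\ref{c}) and $w\le A_kV_k^{-2}$ the left side of \eqref{eq:nofocus} is then at least $1/16$. This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough} \ref{it:ext})]
We have seen that $\vE$ is an open past set and that the generators are future complete. Since $r_*\to1$ and $w\sigma\to0$, Lemma \ref{lem:location} shows that $r\to1$ on $\vH$. It also shows that, for large $t$, the set $\vE$ contains $\{y>y_0\}$ and does not meet $\{y\le-y_0\}$. So $\vE$ agrees with \eqref{eq:defH}.

Let $p,p'\in\vE$. On causal curves from $p$ to $p'$ the function $v$ is monotone, $r\ge0.8$, and $\dot r\le F/2\le C(1+r)$. These curves therefore lie in a compact set, on which $d(v-\epsilon r)$ is timelike for small $\epsilon>0$. Hence none of them is closed and they have bounded length. By the limit curve theorem $J^+(p)\cap J^-(p')$ is a compact subset of $\vE$. Thus $\vE$ is globally hyperbolic.
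\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough} \ref{it:dense})]
Suppose that a non-empty open subset $O$ of $\vH$ contains no crease point. We may assume that $O$ is connected and that $v\le v_2$ on $O$. From each $p\in O$ issues exactly one generator $(r_p(v),x_p(v))$. Since $\vH$ is closed, limits of generators are generators. So this generator depends continuously on $p$.

As $O$ is a three-dimensional manifold, it contains two distinct points $p,p'$ with the same value $v_1$ of $v$. For large $k$ the connected set $\{x_o(V_k/2):o\in O\}$ misses $\Gamma_k$, by Lemma \ref{lem:generators} \ref{it:g3}). Its diameter is therefore at most $\delta_k/2$. By Lemma \ref{lem:generators} \ref{it:g1}) the distance between $x_p(v)$ and $x_{p'}(v)$ is at most $7\delta_k/10$ on all of $I_k$. By \eqref{eq:sigma} and \eqref{eq:width} we also have $|r_p-r_{p'}|\le\delta_k/10$ there. Now ($*$) shows that the distance between $p$ and $p'$ is at most $1/k$. Since $k$ is arbitrarily large, $p=p'$, which is a contradiction.
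\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Steady accretion of dust}

In \eqref{eq:RT} take $D=cv^{-2}$ and $b=\epsilon v^{-3}B(x)$, where $c>0$, $B\in C^\infty(S^2)$ and $\epsilon$ is small. For large $v$ we have $N=cv^{-3}+O(\epsilon v^{-3})>0$, and $t^2\mu(t)\to c$. If $c<1$, then Condition \ref{cond:B} holds although Condition \ref{cond:A} does not. So these solutions, which in general have no symmetry, have a smooth horizon at late times.

If $c>1$ and $\epsilon=0$, the inequality \eqref{eq:kneser} shows that every outgoing radial ray escapes, and there is no black hole. This is why $v^2D$ exceeds $1$ only intermittently in Section \ref{sec:rough}.

\subsection{Growing transversal derivatives}

Let $g_0$ be any extremal Kerr--Newman metric, and let $\varphi\in C_c^\infty(\mathbb R)$. Let $\kappa_s$ be a smooth symmetric two-tensor on $S^2$, rotated through the angle $s$ about the axis. Then
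\[
 h=t^{-1/2}\varphi(ty)\,\kappa_{\ln t}
\]
satisfies Condition \ref{cond:A}. In general $\partial_y^kh$ is of size $t^{k-1/2}$ at $y=0$, so $g$ does not converge to $g_0$ even in $C^1$. By Theorem \ref{thm:smooth} its event horizon is nevertheless smooth at late times.

\end{document}
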